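# The radius of convergence of the small momentum expansion of Feynman diagrams with zero mass thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small momentum expansion of a diagram with massless cuts consists of power series in $q^2$ multiplied by powers and logarithms of $-q^2$. We determine the radius of convergence of these series for self-energy diagrams and for vertex diagrams with two light-like legs. The number of loops and the masses are arbitrary, and non-planar and divergent diagrams are included. The series converge up to the smaller of two numbers read off from the graph: the first non-zero physical threshold, and the first "ghost threshold", which belongs to a cut of the graph into three parts. For generic indices and dimension this radius is exact, and the corresponding timelike or spacelike point is singular. As an application, the expansion can be summed in the whole cut plane at a geometric rate independent of the number of loops.

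## 1. Introduction

The small momentum expansion reduces a Feynman diagram to much simpler integrals, and conformal mapping and Padé approximants carry the result to large momenta [1]. Fleischer, Smirnov and Tarasov [2] extended this method to zero mass thresholds by means of the large mass expansion [3]. With $Q=-q^2$, the expansion is a finite sum

$$F(q^2)=\sum_{b,j}Q^{b}\,\ln^jQ\;f_{bj}(q^2),\tag{1}$$

where the $f_{bj}$ are power series and the exponents $b$ are distinct modulo integers. In two planar two-loop examples they found that the $f_{bj}$ have singularities at spacelike $q^2$, which cancel in $F$. To use (1) for another diagram, one has to know how close to the origin such ghost thresholds can come.

For two-loop self-energies, convergence below the first non-zero threshold was illustrated numerically in [4]. For many two-loop diagrams with one mass it can be read off from closed formulae for the coefficients [5]. General derivations [3, 6] establish (1) as an asymptotic series. Differential equations [7] guarantee convergence up to their nearest singular point. That point must be computed for each graph, and it may be a pseudothreshold such as $(m_1-m_2)^2$, arbitrarily close to zero. The classical all-order analyticity domains [8] concern the physical sheet, whereas the $f_{bj}$ involve every sheet reached by circling $q^2=0$.

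Here we find the radius for all diagrams with the kinematics of [2]. To our knowledge no such formula has been published. For a two-particle cut the origin of ghost thresholds is familiar: they are the left-hand cuts which unitarity places on the second sheet [9]. The main work is to prove that nothing lies closer, whatever the number of massless particles and loops. We use complex dilations, an idea from many-body scattering theory [10], and apply them to nested clusters of vertices in position space. The centres of the clusters are those of the circle covering theorem [11], and their nesting is proved with the convex clustering functional of [12].

Sect. 2 treats two elementary examples and Sect. 3 states the result. Sect. 4 reduces the problem to convergent integrals. Convergence of the series is proved in Sects. 5 and 6, and exactness of the radius in Sect. 7. Sect. 8 gives the summation and Sect. 9 our conclusions.

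## 2. Examples of a physical and a ghost threshold

Consider a bundle of parallel lines with indices $\nu_e$ and total mass $m=\sum m_e>0$ in $d$ dimensions. Take real indices for which the integrals converge and $a_e=d/2-\nu_e>0$. In position space the bundle is a positive function which decays like a power times $e^{-m|x|}$. Its Fourier transform is

$$\Pi(Q)=\sum_n\pi_n(-Q)^n,$$

where $\pi_n$ is the moment of $|x|^{2n}$ divided by $4^nn!\,(d/2)_n$. Hence $\pi_n>0$ and $\pi_n^{1/n}\to m^{-2}$. By Pringsheim's theorem $\Pi$ is singular at $q^2=m^2$.

Now exchange this bundle between the light-like legs of a triangle whose other two sides are massless, with indices $b_1,b_2$. A massless bundle is equivalent to one such side. Insert the Mellin representation of $\Pi$ into the formula for the massless triangle. If $b_1+b_2-d/2$ is not an integer, the result is a power series in $Q$ plus

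$$Q^{d/2-b_1-b_2}\sum_n\pi_n(-Q)^n\,
\frac{\Gamma(\frac d2-b_1+n)\,\Gamma(\frac d2-b_2+n)\,\Gamma(b_1+b_2-\frac d2-n)}{\Gamma(b_1)\,\Gamma(b_2)\,\Gamma(d-b_1-b_2+n)}.\tag{2}$$

At large $n$ the last factor behaves like $(-1)^n$ times a power of $n$. The series is therefore singular at the mirror point $q^2=-m^2$.

We shall see that these two examples account for the nearest singularity of every diagram.

## 3. Vertex diagrams with zero thresholds

Let the momentum $q$ enter the graph $\Gamma$ at the vertex $v_0$, and let two light-like momenta leave at $v_1,v_2\ne v_0$. The case $v_1=v_2$ is a self-energy. We assume that $\Gamma$ is connected, has no self-loops, bridges or cut vertices, and has at least one massive line. Other diagrams factorize into such graphs, single propagators, constants and pure powers of $Q$.

The diagram is the meromorphic continuation in $s=(\nu,d)$ of

$$F(q^2)=\int_0^\infty\prod_e\frac{\alpha_e^{\nu_e-1}d\alpha_e}{\Gamma(\nu_e)}\;U^{-d/2}\exp\Big(-Q\frac WU-\sum_e\alpha_em_e^2\Big).\tag{3}$$

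Here $U$ is the first Symanzik polynomial, and $W$ is the sum over the two-forests separating $v_0$ from $v_1,v_2$.

Two kinds of partitions of the vertices are needed.

- A **threshold cut** has two connected parts, one containing $v_0$ and the other $v_1,v_2$. Its mass is the sum of the masses of the lines between the parts.
- A **ghost cut** has three connected, pairwise adjacent parts $V_i\ni v_i$, and all lines leaving $V_0$ are massless. Its mass is the sum of the masses of the lines between $V_1$ and $V_2$.

Let $\mu_t$ and $\mu_g$ be the least *non-zero* masses of cuts of the two kinds, taken to be infinite if there is none. Put

$$\mu=\min(\mu_t,\mu_g).$$

**Theorem.**

*(a) For all $(\nu,d)$ the diagram has an expansion (1) in which every $f_{bj}$ converges for $|q^2|<\mu^2$. The same holds for every coefficient of a Laurent expansion in the regulators, in particular in $\varepsilon=2-d/2$.*

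*(b) Let $(\nu,d)$ lie outside the zero set of a certain non-zero entire function. If $\mu=\mu_t$, some $f_{bj}$ is singular at $q^2=\mu^2$. If $\mu=\mu_g$, some $f_{bj}$ is singular at $q^2=-\mu^2$. The radius of convergence of (1) is then exactly $\mu^2$.*

Part (a) includes numerators, since these reduce to shifts of $\nu$ and $d$ [13].

For illustration take the two-loop ladder of [2]. Lines 1 and 2 start at $v_0$ and continue as lines 3 and 4. Line 6 is the inner rung and line 5 the outer one. With unequal masses the two cases calculated there give:

| | massless lines | $\mu_t$ | $\mu_g$ |
|---|---|---|---|
| Case 1 | 1, 2 | $\min(m_3+m_4,\ m_3+m_6,\ m_4+m_6)$ | $m_5+m_6$ |
| Case 5 | 1, 2, 3, 4 | $m_6$ | $m_5$ |

For equal masses we recover the points $\pm4M^2$ and $\pm M^2$ found in [2]. In Case 5 with $m_5<m_6$, the ghost threshold limits the expansion before the second physical threshold is reached.

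A self-energy has no ghost cuts, so the behaviour seen in [4] holds at every loop order. If the massive lines of a vertex form closed loops of mass $M$, as in the top quark contribution to $H\to gg$, then $\mu\ge2M$ at every order.

## 4. Large mass expansion and reduction to convergent integrals

We use two standard facts.

**(A) Euler integrals** [14]. Let $g_j(\alpha,t)$ be real polynomials, positive for $\alpha>0$ and $t$ in a real open set. Suppose that

$$\Phi(t,s)=\int_{\alpha>0}\alpha^{\nu-1}\prod_j g_j^{\sigma_j}\,d\alpha,\qquad s=(\nu,\sigma),$$

converges absolutely there for some $s$. Then there are a polynomial $\Delta(t)\not\equiv0$ and an entire function $H(s)\not\equiv0$ such that $H\Phi$ continues holomorphically to all $s$ and along all paths in $\{\Delta\neq0\}$.

For fixed $s$, the function $H\Phi$ and its $s$-derivatives are of *Nilsson class*: their branches span a finite-dimensional space and grow at most like a power near $\Delta=0$. Values and Laurent coefficients of $\Phi$ in $s$ are finite linear combinations of these derivatives, and so are of Nilsson class too.

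(Resolution of singularities replaces the orthant by a compact twisted cycle, which produces $H$. The cycle can be transported wherever the resolved family is topologically trivial, a condition independent of $s$. Nilsson's theorem applies to the resulting integral.)

**(B) Extension with parameters.** Let $f$ continue holomorphically around an annulus and depend holomorphically on a parameter in a connected complex manifold. Suppose that, for an open set of real or complex parameter values, $f$ is single-valued and extends to the enclosed disc. Then it does so for all values, jointly holomorphically. Indeed, its monodromy and its negative Laurent coefficients vanish by the identity theorem.

Let $L$ be the number of loops and $\omega=\sum\nu_e-Ld/2$. There is a non-empty open set $\Sigma$ of real $s$ on which:

- the integral (3) converges at $Q=0$;
- $0<\nu_e<d/2$ and $0<\omega<d/2$;
- $d$ exceeds the number of vertices by more than one.

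To see this, note that under our assumptions on $\Gamma$ the Newton polytope of $U$ has full dimension in the hyperplane $\sum\chi_e=L$. An interior point $\chi$ has $0<\chi_e<1$, and $U\ge\alpha^\chi(\max\alpha/\min\alpha)^c$ for some $c>0$. Take $d$ large and $\nu=d\chi/2$, and increase the index of one massive line by 1. All conditions then hold, and they persist under small changes of $s$.

Sects. 5 and 6 prove the following statement.

**Proposition.** *For $s\in\Sigma$, $F$ is holomorphic as a function of $\ln Q$ in the half-plane $\operatorname{Re}\ln Q<\ln\mu^2$.*

This implies part (a) of the Theorem. Up to gamma functions of $s$, (3) equals [15]

$$\int_{\alpha>0}\alpha^{\nu-1}P_\Gamma^{-d/2}\,d\alpha,\qquad P_\Gamma=U+QW+U\sum_e\alpha_em_e^2,\tag{4}$$

so (A) applies. Use (B) on discs which exhaust the half-plane and whose boundaries avoid the zeros of $\Delta$. The Proposition then extends to all $s$ and to all Laurent coefficients.

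The shifts of such a function by $\ln Q\to\ln Q+2\pi ik$ span a finite-dimensional space. The Jordan decomposition of the shift gives (1), with each $f_{bj}$ a finite combination of these shifts multiplied by powers and logarithms. Thus $f_{bj}$ is single-valued and holomorphic for $0<|q^2|<\mu^2$. Power growth allows at most a pole at zero, which is absorbed in $b$. By uniqueness of asymptotic series, (1) is the large mass expansion.

## 5. The size of the heavy parts of a diagram

### 5.1 Cells

Recall that two lines belong to the same *block* of a graph if they lie on a common cycle. The lines on simple paths between two vertices are those of the chain of blocks joining these vertices.

**Lemma 1.** *Let a line $e$ of a connected graph lie on a simple path from $v_0$ to $v_1$ and on one from $v_0$ to $v_2$. Then either $e$ crosses a threshold cut, or it joins $V_1$ to $V_2$ in a partition into three connected, pairwise adjacent parts $V_i\ni v_i$.*

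*Proof.* It suffices to treat the block of $e$, replacing each $v_i$ by the vertex at which it is attached to the block. Cut the first path at $e$, and enlarge its halves to a partition into connected parts $Y\ni v_0$ and $X\ni v_1$. If $v_2\in X$ we are done.

Otherwise no single vertex of $Y$ separates $\{v_0,v_2\}$ from $X$. Menger's theorem gives disjoint paths in $Y$ from $v_0$ and $v_2$ to neighbours of $X$. Enlarge them to a partition of $Y$ into connected parts $Y_0,Y_2$. If $e$ ends in $Y_0$, take $(Y_0,X\cup Y_2)$. If it ends in $Y_2$, take $(Y_0,X,Y_2)$. ∎

Applied to a massive line of $\Gamma$, the lemma shows that $\mu$ is finite.

Let $\bar\Gamma$ be obtained by contracting all massive lines. Call a line *active* if it satisfies the hypothesis of Lemma 1 in $\bar\Gamma$. Active lines are massless and form a chain of blocks of $\bar\Gamma$ starting at $v_0$.

The *cells* are the connected components of $\Gamma$ after the active lines are removed. The *terminals* are $v_0$ and the ends of the active lines. Every cell contains a terminal. All terminals of one cell are connected through massive lines, since otherwise a cycle of $\bar\Gamma$ would contain both active and inactive lines.

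For a set $X$ of vertices in a cell, let $m(X)$ be the total mass of the lines leaving $X$.

**Lemma 2.** *We have $m(X)\ge\mu$ in each of the following cases:*

*(i) $X$ contains some but not all terminals of its cell;*

*(ii) $X$ is connected, contains $v_1$ and $v_2$, and contains no terminal.*

*Proof.* (i) Take terminals $a\in X$ and $a'\notin X$ of the cell. Among the massive lines leaving $X$, choose a minimal set $C$ which separates $a$ from $a'$ in their massive component. Contract all massive lines outside $C$. The resulting graph $\tilde\Gamma$ is $\bar\Gamma$ with one vertex split into two, joined by the parallel lines $C$. Fix $e\in C$.

For $i=1$ or $2$, add an auxiliary line from $v_0$ to $v_i$. In $\bar\Gamma$ it lies in one block with all active lines. Cycles lift to cycles of $\tilde\Gamma$, with $e$ inserted when necessary. The block has a line ending at $a$ and another ending at $a'$, and a cycle through both lifts to a cycle through $e$. So $e$ lies in the same block as the auxiliary line, and hence on a simple path from $v_0$ to $v_i$.

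Apply Lemma 1 to $\tilde\Gamma$, whose only massive lines are $C$. It gives a threshold or ghost cut of $\Gamma$ whose mass is that of $C$. This mass is non-zero and at most $m(X)$.

(ii) Let $V_0$ be the component of $v_0$ in $\Gamma-X$. Together with its complement it forms a threshold cut, all of whose lines end in $X$. If the cut were massless, its lines would be active and $X$ would contain a terminal. Hence $m(X)\ge\mu_t$. ∎

### 5.2 A ball around each cell

Let there be $N+1$ terminals. Give them positions $x_a=(x_a^0,\mathbf x_a)\in\mathbb R^D$ with $D=N+2$, and fix the $\alpha_e$ of the lines inside the cells. For functions on the vertices of a cell $K$ put

$$\langle f,g\rangle=\sum_{e\in K}f_e\cdot g_e/\alpha_e,$$

where $f_e$ is the difference of $f$ along $e$.

Let $h$ be the harmonic extension of the terminal positions, which minimizes $\langle h,h\rangle$. Each $h(v)$ is a convex combination of the terminal positions of its cell. Let $\varphi$ be the Green function with source at $v_1$. It vanishes at the terminals, and $\langle\varphi,f\rangle=f(v_1)$ for every $f$ which vanishes there. Put $G=\varphi(v_2)\ge0$.

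If $G>0$, then $v_1$ and $v_2$ lie in one cell. We introduce an additional real variable $\xi$ and the points

$$y_i=\Big(\tfrac12\big(h^0(v_1)+h^0(v_2)\big)+\xi,\ \mathbf h(v_i)\Big),\qquad i=1,2.$$

If $G=0$, we put $y_i=h(v_i)$ and omit $\xi$ everywhere.

The *marked points* of $K$ are its terminals and the $y_i$ with $v_i\in K$. Define

$$A^2=\sum_{e\in K}\alpha_em_e^2,\qquad B^2=\langle h,h\rangle+\xi^2/G,\qquad S_K=A^2+\tfrac14B^2,$$

where the term $\xi^2/G$ is present only for the cell of $v_1$.

Define a centre $c_K$ as follows. Its time component is the midpoint of the range of the time components of the marked points. Its spatial part is the mean of the midpoints of the lines, drawn with $\mathbf h$ and weighted by $m_e|\mathbf h_e|$. If $\ell=\sum m_e|\mathbf h_e|$ vanishes, all terminals of the cell have the same spatial position and we use that. Let $\rho_K$ be the largest distance from $c_K$ to a marked point.

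**Lemma 3.** *We have $\rho_K\le S_K/(2\mu)$. Both $c_K$ and $\rho_K$ are Lipschitz in $x$, uniformly in $\alpha$ and $\xi$.*

*Proof.* Project on a spatial unit vector, and let $w$ be the length of the range of the terminals. Spread the weight $m_e|\mathbf h_e|$ uniformly along each line. By Lemma 2(i) the projected weight has density at least $\mu$ on the range. Its total is $\ell$, so its mean lies at least $\mu w^2/2\ell$ from either end. The mean is therefore within

$$w-\frac{\mu w^2}{2\ell}\le\frac{\ell}{2\mu}\le\frac{A}{2\mu}\langle\mathbf h,\mathbf h\rangle^{1/2}\tag{5}$$

of every point of the range. The direction was arbitrary, so $\ell/2\mu$ bounds the distance from $\mathbf c_K$ to every point of the spatial convex hull of the terminals. In the derivative of $\mathbf c_K$ this bound cancels the denominator $\ell$, which proves the Lipschitz statement.

Next we show that the range of the marked time components has length at most

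$$\frac A\mu\big(\langle h^0,h^0\rangle+\xi^2/G\big)^{1/2}.\tag{6}$$

For any real function $f$ on the cell,

$$\int m(\{f>t\})\,dt=\sum_e m_e|f_e|\le A\langle f,f\rangle^{1/2}.\tag{7}$$

With $f=h^0$ and Lemma 2(i), this proves (6) when both ends of the range are terminals.

Otherwise, after a reflection, $\Lambda=y_1^0=y_2^0$ exceeds all terminal values. Put $\delta=h^0(v_2)-h^0(v_1)$ and

$$f=h^0+j\varphi,\qquad jG=\Lambda-h^0(v_2)=\xi-\delta/2>0.$$

For $t$ between the extreme terminal values, Lemma 2(i) applies to $\{f>t\}$. For $t$ between the largest terminal value and $\Lambda$, this set contains $v_2$ and no terminal. Each of its components contains $v_1$, by the maximum principle, so Lemma 2(ii) applies. Thus for $\hat f=\min(f,\Lambda)$ the left side of (7) is at least $\mu$ times the length of the range.

The function $f-\hat f$ vanishes at the terminals and is at least $f(v_1)-\Lambda$ at $v_1$. Hence

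$$\langle\hat f,\hat f\rangle\le\langle\hat f,f\rangle\le\langle f,f\rangle-j\big(f(v_1)-\Lambda\big)
=\langle h^0,h^0\rangle+j^2G+j\delta.$$

Since $j^2G+j\delta=(\xi^2-\delta^2/4)/G$, this proves (6).

Adding (5) and half of (6) in quadrature gives $\rho_K\le AB/2\mu\le S_K/2\mu$. ∎

## 6. Continuation around the zero threshold

Fix $s\in\Sigma$, an energy $0<E<\mu$, and $T>1$ with $TE<\mu$.

### 6.1 Position space

Put $v_0$ at the origin and write $h(v_i)=\sum_a\beta_{ia}x_a$. Let $\mathcal G$ be the inverse matrix of the quadratic form $\sum_K\langle h,h\rangle+\sum_{\rm active}x_e^2/\alpha_e$ in the other $N$ terminals.

The ratio $W/U$ is the Green function between $v_1$ and $v_2$ of the whole graph grounded at $v_0$. Block inversion gives $W/U=G+\beta_1\mathcal G\beta_2=V_+-V_-$, where

$$V_+=G+\tfrac14(\beta_1+\beta_2)\mathcal G(\beta_1+\beta_2),\qquad V_-=\tfrac14(\beta_1-\beta_2)\mathcal G(\beta_1-\beta_2)$$

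are non-negative rational functions of $\alpha$.

Let $F(\lambda,\kappa)$ be (3) with $QW/U$ replaced by $\lambda^2E^2(\kappa^2V_++V_-)$. The original diagram will be recovered as $\kappa\to-i$, with $q^2=\lambda^2E^2$. Define

$$p_{1,2}=\tfrac E2(\kappa,\pm1,0,\dots,0),\qquad p_0=-p_1-p_2,\qquad y_0=x_{v_0},\qquad S=\sum_KS_K.$$

For $\lambda,\kappa>0$ we have

$$F(\lambda,\kappa)=\int d\varrho(\alpha)\,d\xi\,dx\;|\det x^\perp|^{d-D}\prod_{\rm active}(x_e^2)^{-a_e}\;e^{-S}\,e^{i\lambda\sum_ip_i\cdot y_i}.\tag{8}$$

Here $\varrho$ is a positive homogeneous measure in the parameters of the inactive lines. Positions are integrated modulo translations, and $x^\perp$ is the $N\times N$ matrix of the last $N$ components of the vectors $x_a-y_0$.

To verify (8), restore the parameters of the active lines. The Gaussian integral over $x$, including the factor $|\det x^\perp|^{d-D}$, gives a constant times $(\det\mathcal G)^{d/2}$. Together with the $\xi$ integral it also gives the required exponential. Finally, $U\det\mathcal G/\prod_{\rm active}\alpha_e$ depends only on the inactive parameters and is absorbed in $\varrho$.

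The integral (8) converges absolutely because (3) converges at $Q=0$. A common rescaling of $\alpha,\xi,x$ shows that it still does so with $e^{-\epsilon S}$ in place of $e^{-S}$, for any $\epsilon>0$.

### 6.2 Clusters

Put $r_K=1+\rho_K$ and $r=\sum_Kr_K$. By Lemma 3,

$$r\le\text{const}+S/(2\mu).\tag{9}$$

For a set $I$ of cells, let $r_I=\sum_{K\in I}r_K$ and $c_I=\sum_{K\in I}r_Kc_K/r_I$. Its *ball* at scale $t$ is the closed ball with centre $c_I$ and radius $tr_I$. Call $I$ *tight* if its ball contains the balls of all its non-empty subsets:

$$|c_J-c_I|\le t(r_I-r_J)\qquad(J\subset I).\tag{10}$$

Single cells are tight, and a tight set stays tight as $t$ grows. A set is tight exactly when all its projections on lines are tight.

**Lemma 4.** *The union of two tight sets whose balls meet is tight.*

*Proof.* It suffices to treat real numbers $c_K$. Let $u$ be the unique minimizer of

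$$\tfrac12\sum_Kr_K(u_K-c_K)^2+t\sum_{\{K,K'\}}r_Kr_{K'}|u_K-u_{K'}|.\tag{11}$$

It satisfies

$$c_K-u_K=t\sum_{K'}r_{K'}\zeta_{KK'},$$

where $\zeta$ is antisymmetric, $|\zeta_{KK'}|\le1$, and $\zeta_{KK'}=1$ if $u_K>u_{K'}$. Averaging this equation over a level set $I$ of $u$ and over its subsets shows that $I$ is tight and that

$$c_I-u_I=t(r_<-r_>).\tag{12}$$

Here $r_<$ and $r_>$ are the total radii of the lower and higher levels. So the intervals of the level sets, shifted by $-u_I$, tile $[-tr,tr]$ in increasing order of $u_I$. In particular, the unshifted intervals are disjoint.

Every tight set $I$ lies in one level set. Otherwise let $J$ consist of its members with largest $u$. If $u_K>u_{K'}$, then $\zeta_{KK''}\ge\zeta_{K'K''}$ for all $K''$. Averaging over $J$ and over $I\setminus J$ therefore gives $c_J-c_{I\setminus J}>tr_I$, contrary to (10).

Now apply this construction to the cells of the two given sets alone. Their intervals meet, so both lie in the same level set. That level set is their union, and it is tight. ∎

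The maximal tight sets, called *clusters*, thus partition the cells and have disjoint balls. As $t$ grows, clusters can only merge. Let $c_K(t)$ be the centre of the cluster containing $K$.

From now on $u$ denotes the minimizer of (11) for the time components of all cells at $t=T$. It is constant on each cluster $I$ at scale $T$. For $\sigma_I=c_I^0-u_I$, the tiling gives

$$|\sigma_I|\le T(r-r_I),\qquad \sigma_I-\sigma_{I'}\ge T(r_I+r_{I'})\quad\text{if }u_I>u_{I'}.\tag{13}$$

### 6.3 A change of variables

Let $\theta(t)=(T-t)/(T-1)$, and let $n_0$ be the unit vector in the time direction. To every marked point $x$ of a cell $K$ assign

$$z=\lambda x+\int_1^Tc_K(t)\,d\lambda^{\theta(t)}+(\kappa^{-1}-1)\,u_Kn_0.\tag{14}$$

This map is well defined modulo translations. We consider it for $\operatorname{Re}\ln\lambda<0$ and $\operatorname{Re}\kappa>0$. All constants below are locally uniform in $(\ln\lambda,\kappa)$ and independent of $\alpha,\xi,x$.

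The map is locally Lipschitz in $x$, with derivatives bounded by a constant times a power of $r$. Indeed, a set $I$ is a cluster from the scale

$$t_I=\max_{J\subsetneq I}\frac{|c_J-c_I|}{r_I-r_J}$$

until the least $t_{I'}$ with $I'\supsetneq I$. Clip this possibly empty interval to $[1,T]$ and call its ends $t_I'\le t_I''$. The first two terms of (14) equal

$$x+\sum_{I\ni K}\big(\lambda^{\theta(t_I'')}-\lambda^{\theta(t_I')}\big)(c_I-x).$$

Only sets tight at scale $T$ contribute. Within them all distances are $O(r)$, and all denominators are at least 1. Likewise $u$ is continuous, by uniqueness of the minimizer, and is given piecewise by (12). We also see that

$$z=(\kappa^{-1}x^0,\mathbf x)+O(r).\tag{15}$$

For real $0<\lambda\le1$ and $\kappa>0$, the substitution $x\to z/\lambda$ at fixed $\alpha,\xi$ translates each cell rigidly. It therefore preserves $S$ and $r$. By (15) it is proper, and properly homotopic to the identity at $\lambda=\kappa=1$. It has degree one, so it may be used in (8) with its signed Jacobian.

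On transverse components, the replacement of each terminal position by $c_K(t)$ is given by an averaging matrix $M_t$ depending on $x$. These matrices satisfy $M_tM_{t'}=M_{\max(t,t')}$. Diagonalizing them simultaneously gives $\det z^\perp=\lambda^{\vartheta}\det x^\perp$, where $0\le\vartheta\le N$ and $\vartheta$ is independent of $\lambda,\kappa$.

Provided the new integral converges absolutely, we obtain

$$F(\lambda,\kappa)=\lambda^{2\sum a_e-Nd}\int d\varrho\,d\xi\,dx\;\det\frac{\partial z}{\partial x}\;\lambda^{(d-D)\vartheta}|\det x^\perp|^{d-D}\prod(z_e^2)^{-a_e}\,e^{-S}\,e^{i\sum p_i\cdot z_i}.\tag{16}$$

Here $z_i$ is the image of $y_i$, and $e$ runs over the active lines.

### 6.4 Complex values of $\lambda$ and $\kappa$

For a complex vector $w$, let $\|w\|$ be the infimum of $\sum_k|\gamma_k||w_k|$ over all decompositions $w=\sum_k\gamma_kw_k$ into real vectors $w_k$ with complex coefficients $\gamma_k$.

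Let $n$ be a real unit vector, and let $b$ be a vector whose components orthogonal to $n$ are real. Then

$$\operatorname{Re}(n\cdot b)\ge\|w\|+2\quad\Longrightarrow\quad(b+w)^2\notin(-\infty,0],\quad|(b+w)^2|\ge4.\tag{17}$$

To prove this, put $Z=b+w$ and split it along $n$. For every real unit vector $n'\perp n$ we have $|(n+in')\cdot w|\le\|w\|$. Hence $\operatorname{Re}Z_\parallel-|\operatorname{Im}Z_\perp|\ge2$. Also $|\operatorname{Im}\sqrt{Z_\perp^2}|\le|\operatorname{Im}Z_\perp|$. Both factors $Z_\parallel\pm i\sqrt{Z_\perp^2}$ of $Z^2$ thus have real part at least 2, which gives (17).

Now integrate (14) by parts. Let $I$ be the cluster of $K$ just below a scale $t\in(1,T]$. Up to terms common to the whole cluster of $K$ at scale $t$,

$$z=\lambda^{\theta(t)}(c_I+w),\qquad\|w\|\le\rho_K+t(r_I-r_K)\le tr_I-1.\tag{18}$$

Indeed, $w$ is a sum of $x-c_K$ and the differences of successive cluster centres, with coefficients of modulus at most 1. The bounds (10) for these differences telescope. In the same way, for the cluster $I$ at scale $T$,

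$$z=(\sigma_I+u_I/\kappa,\ \mathbf c_I)+w,\qquad\|w\|\le Tr_I-1.\tag{19}$$

**The massless propagators.** Let an active line join the cells $K$ and $K'$. There are three cases.

1. The cells lie in one cluster at $t=1$. Then $z_e=\lambda x_e$.
2. They merge at a scale $t\in(1,T]$, or they do not merge but $u_K=u_{K'}$, in which case we put $t=T$. Their clusters just below $t$ satisfy $|c_I-c_{I'}|\ge t(r_I+r_{I'})$. By (18), statement (17) applies to $\lambda^{-\theta(t)}z_e$, with $n$ along $c_I-c_{I'}$.
3. We have $u_K>u_{K'}$, after exchanging the cells if necessary. By (13), (19) and $\operatorname{Re}\kappa^{-1}>0$, statement (17) applies to $z_e$ with $n=n_0$.

In each case $(z_e^2)^{-a_e}$ is holomorphic in $\ln\lambda$ and $\kappa$, for any value of $\arg\lambda$. Moreover,

$$|z_e^2|\ge c\,r^{-2}|x_e|^2\tag{20}$$

with $c>0$. In case 1 this is clear. In the other cases it follows from (17) when $|x_e|\le Cr$. When $|x_e|>Cr$ with $C$ large, the vector to which we applied (17) differs by $O(r)$ from $x_e$ or from $(\kappa^{-1}x_e^0,\mathbf x_e)$. Its square then has modulus at least a constant times $|x_e|^2$.

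**The exponential.** Insert (19). Since $p_i^0/\kappa$ and $\mathbf p_i$ are real, only $p_i^0\sigma_I+p_i\cdot w$ contributes to the imaginary part of $p_i\cdot z_i$. By (13),

$$\Big|\operatorname{Im}\sum_ip_i\cdot z_i\Big|\le Tr\sum_i\max_{|n|=1}|p_i\cdot n|=2TE\,g(\kappa)\,r,$$

where the maximum is over real $n$ and

$$g(\kappa)=\tfrac12\Big(|\kappa|+\max_\phi|\kappa\cos\phi+\sin\phi|\Big).$$

By (9), the last factor of (16) is therefore at most a constant times $\exp\big(TEg(\kappa)S/\mu\big)$.

Let $\mathcal K=\{\operatorname{Re}\kappa>0,\ TEg(\kappa)<\mu\}$. This set is convex. Since $g(0)=\frac12$ and $g(-i)=1$, it contains all small positive $\kappa$ and all $\kappa$ near $-i$ with $\operatorname{Re}\kappa>0$.

On $\mathcal K$ the two exponentials in (16) together decay exponentially in $S$. This absorbs the powers of $r$ from the Jacobian and from (20). The integrand is thus dominated by the modulus of that of (8), with $e^{-S}$ replaced by a multiple of $e^{-\epsilon S}$.

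Consequently (16) is valid for small positive $\kappa$, and it continues $F(\lambda,\kappa)$ holomorphically to

$$\operatorname{Re}\ln\lambda<0,\qquad\kappa\in\mathcal K.\tag{21}$$

### 6.5 The light-like limit

Integrating over the common scale of the $\alpha_e$ writes $F(\lambda,\kappa)$ as a Feynman parameter integral of $R^{-\omega}$, with

$$R=\lambda^2E^2\Big(\kappa^2\frac WU+(1+\kappa^2)V_-\Big)+\sum_e\alpha_em_e^2.$$

For $\lambda>0$ this integral is holomorphic in $\operatorname{Re}\kappa>0$, so it agrees with (16) where both are defined.

Put $\kappa=e^{-i\psi}$. The three terms of $R$ have arguments $2\arg\lambda-2\psi$, $2\arg\lambda-\psi$ and $0$. For $0<\arg\lambda<\pi/4$ they lie in a sector of opening less than $\pi$, uniformly for $0\le\psi\le\pi/2$. Hence $|R|\ge c\sum\alpha_em_e^2$, and dominated convergence gives

$$\lim_{\psi\to\pi/2}F(\lambda,e^{-i\psi})=F(q^2),\qquad Q=e^{-i\pi}\lambda^2E^2,\tag{22}$$

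on the physical sheet.

The constant in (20) is not uniform in this limit, so we pass to other values of $\arg\lambda$ by means of (A) and (B). Apply (A) to the parameter integral, writing $R$ as a ratio of positive polynomials. With $\eta=\kappa+i$, write $\Delta=\eta^k\Delta_0$, where $\Delta_0(\lambda,-i)\not\equiv0$.

Take a closed disc in the half-plane $\operatorname{Re}\ln\lambda<0$ which meets the sector of (22) and whose boundary avoids the zeros of $\Delta_0(\lambda,-i)$. For small $\eta_0$, the polynomial $\Delta$ has no zeros with $\ln\lambda$ near this boundary and $0<|\eta|<\eta_0$. By (21) and (B), $F(\lambda,\kappa)$ is holomorphic on the product of the disc and the universal cover of $0<|\eta|<\eta_0$.

Being of Nilsson class, it has there a convergent expansion in powers and logarithms of $\eta$, with exponents bounded below and coefficients holomorphic on the disc. Where the limit (22) exists, it equals the coefficient of $\eta^0\ln^0\eta$. That coefficient therefore continues $F(q^2)$ to the disc.

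Such discs exhaust the half-plane, and $E<\mu$ was arbitrary. This proves the Proposition, and with it part (a) of the Theorem. ∎

## 7. The singularity on the circle of convergence

Take a threshold or ghost cut of mass $\mu$, and put $q_*^2=\mu^2$ or $q_*^2=-\mu^2$ respectively. Shrink each part of the cut to a point. The reduced graph $\Gamma'$ is one of the examples of Sect. 2. So, for an open set of indices, $F_{\Gamma'}$ is singular at some point over $q_*^2$ on the boundary of the half-plane $\operatorname{Re}\ln Q<\ln\mu^2$.

The integral (4) for $\Gamma'$ is an iterated residue in $s$ of that for $\Gamma$. To see this, recall that for $Q>0$ the integral (4) converges when $2\nu/d$ is interior to the Newton polytope of $P_\Gamma$ [16]. This polytope has full dimension. In monomial coordinates adapted to a facet, $P_\Gamma$ is a power of one variable $t$ times $P_0+O(t)$, where $P_0$ contains the monomials on the facet. The pole produced by $t\to0$ has as its residue a non-zero constant times the corresponding integral of $P_0^{-d/2}$, in one variable fewer. Repeating this step reaches any face.

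Let $\gamma$ consist of the lines inside the parts of the cut. The terms of $P_\Gamma$ of lowest degree in their parameters are $U_\gamma P_{\Gamma'}$. Choosing a vertex monomial of $U_\gamma$ selects a face whose integral is (4) for $\Gamma'$, as claimed.

Now consider the monodromies and negative Laurent coefficients of $HF$ around all the points over $q_*^2$. They are entire functions of $s$. If all vanished identically, $HF$ would be jointly holomorphic in $s$ and $Q$ at these points. The iterated residues, and hence $F_{\Gamma'}$, would then be regular there, which is false.

So one of these entire functions is non-zero. Outside its zeros and those of $H$, the function (1) is singular at a point over $q_*^2$. Therefore some $f_{bj}$ is singular at $q_*^2$. This proves part (b). ∎

## 8. Summation in the cut plane

Knowing the radius, we can sum (1) without continuing the separate $f_{bj}$ across their ghost cuts. We re-expand at a regular point, as is usual in series solutions of differential equations [7]. The substitution

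$$Q=\frac{\mu^2}{12}\Big(\frac{1+w}{1-w}\Big)^2$$

maps $|w|<1$ onto the $q^2$ plane cut along $[0,\infty)$. The diagram is holomorphic there. For $s\in\Sigma$ this follows from the Feynman parameter integral, and for other $s$ from (B).

Let $F_k$ be (1) with each $f_{bj}$ truncated after $k$ terms, and let $P_k(w)$ be the Taylor polynomial of $F_k$ at $w=0$ of degree $k-1$. Then

$$\limsup_{k\to\infty}|F-P_k(w)|^{1/k}\le\max\big(|w|,\tfrac13\big)\qquad(|w|<1).\tag{23}$$

Indeed, on $|w|\le1/3$ we have $\mu^2/48\le|Q|\le\mu^2/3$. By part (a), $|F-F_k|\le C\tau^k$ there for any $\tau>1/3$. Cauchy's estimate shows that the $n$-th Taylor coefficients of $F$ and $F_k$ differ by at most $C\tau^k3^n$. Summing over $n<k$ and adding the tail of the Taylor series of $F$ gives (23).

The rate depends on the graph only through $\mu$. The constant $C$ does depend on the graph.

## 9. Conclusions

For self-energy diagrams and vertex diagrams with two light-like legs, the zero-threshold expansion converges for $|q^2|<\min(\mu_t,\mu_g)^2$, at any number of loops and for arbitrary masses. No pseudothreshold or complex solution of the Landau equations inside this disc is a singularity of the series. The mirror singularities found in [2] are instances of a general rule: they belong to cuts into three parts in which the part containing the decay vertex is attached by massless lines only.

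The radius is exact for generic indices and dimension. At special values, or in sums of diagrams, singularities may cancel, which can only increase it. We have not located the singularities outside the disc, and we make no claim about Padé approximants on the physical cut beyond $\mu^2$.
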